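\documentclass[aps,pra,reprint,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Collision-Induced Wave Function Collapse, Exact Lorentz Invariance, and Local Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillis has proposed that wave function collapse is induced by interactions. Working in a preferred frame and a nonrelativistic approximation, he has argued that the effect of each interaction is Lorentz invariant. Here an interaction-induced collapse theory is constructed in which the entire stochastic process is exactly Poincar\'e covariant. It describes any number of distinguishable massive Dirac particles with contact interactions in $1+1$ dimensions. Its collapses are spacetime events, or flashes, caused by collisions. No foliation is needed. Unlike Tumulka's interacting flash model, the theory also needs no initial ``seed'' flashes, and the flashes in a region are exactly independent of external fields outside its causal past.

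Spatially separated branches are selected with their Born weights, and the other branches are removed without tails. The probability of escaping collapse falls exponentially with the number of collisions. An elementary collapse multiplies the null components of the colliding pair's energy-momentum by random factors of mean one and arbitrarily small variance.
\end{abstract}

\maketitle

\section{Introduction}

A theory that treats the wave function as physical has to say how a superposition gives way to a single outcome. Collapse theories do this by making the evolution nonlinear and stochastic \cite{GRW,GPR}, and the two changes must be carefully matched if signals are not to outrun light \cite{Gisin}. Making such a law relativistic has proved difficult \cite{Mucino}.

Gillis has proposed that collapse is induced by the elementary interactions from which measurements are built \cite{Gillis1}. In \cite{Gillis2} he argues that his stochastic term is Lorentz invariant, so that the preferred frame in which it is written stays hidden. He also argues that such extra spacetime structure is needed to explain local commutativity, which he calls a third postulate of relativity. His invariance argument concerns the typical size of the amplitude shift in one interaction. It uses a nonrelativistic wave function, with an estimated accuracy of about one percent, and a fully relativistic version is left open.

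The exactly covariant theories closest to this problem are those of Tumulka, which use Bell's ontology of flashes \cite{Bell}. The first \cite{Tum06} has no interaction. The second \cite{Tum20} inserts collapses into a given interacting evolution, its rigorous example being Dirac particles with contact interactions in $1+1$ dimensions \cite{Lienert,LN}. Both require a seed flash for each particle in addition to the initial wave function. In the interacting model, the flashes before a spacelike surface are independent of later external fields only up to small deviations. Jones, Guaita and Bassi have argued against relativistic models of this type for interacting particles \cite{JGB}.

Other proposals use a lattice \cite{DH}, an auxiliary pointer field \cite{Bed,Pearle}, or quantized time variables \cite{BP}. A covariant master equation for quantum fields is given in \cite{GDC}, without an individual collapse process. Piccione's flash model for fields \cite{Piccione} is exactly nonsignaling, but its dynamical map is not positive, and the states for which it yields nonnegative probabilities remain to be characterized.

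In this work a collapse theory is constructed for $N$ interacting Dirac particles in $1+1$ dimensions. Collapses are caused only by collisions. An ordinary wave function, with no further data, determines a probability distribution for all later flashes. This law is exactly Poincar\'e covariant, is Markovian along every foliation, and is exactly nonsignaling. To my knowledge no earlier collapse theory has been shown to combine these properties.

The next section explains why earlier proposals need extra structure and introduces a collapse map that does not. Section III couples this map to collisions. Section IV proves that the resulting process exists and is Lorentz invariant. Section V treats the Born rule and the conservation laws. Section VI considers the third postulate and the limits of the result.

\section{Stochastic Collapse Laws}

\subsection{The Role of Additional Spacetime Structure}

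With $\hbar=c=1$, the equation of \cite{Gillis1,Gillis2} has the form
\begin{equation}\label{gillis}
\begin{split}
d\psi&=-iH\psi\,dt+\mathcal V\psi\,d\xi-\tfrac12\mathcal V^2\psi\,dt,\\
\mathcal V&=\sum_{j<k}\sqrt{\gamma_{jk}}\,\frac{\mathbf V_{jk}-\langle \mathbf V_{jk}\rangle}{m_j+m_k}.
\end{split}
\end{equation}
Here $\mathbf V_{jk}$ is a pair potential, $\gamma_{jk}$ is a state-dependent rate, and $\xi(t)$ is one Wiener process shared by all of space.

Invariance of each separate amplitude shift does not make the joint distribution of the shifts invariant. Send a particle in an even superposition toward two detectors that are mirror images of each other in the preferred frame. Let $R$ be the reflection, combined with the exchange of the detectors' labels. If $\psi_t$ solves (\ref{gillis}), then so does $R\psi_t$, with the same $\xi$. A pathwise unique solution with $R\psi_0=\psi_0$ therefore has $R\psi_t=\psi_t$ for all $t$. The two outcomes keep equal weights, and neither is ever selected. If the preferred frame is instead one in which one detector responds well before the other, (\ref{gillis}) is meant to select an outcome. Thus the whole process has to be shown to be invariant.

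The basic difficulty is that a collapse needs a width, and a finite width singles out a frame. In \cite{Tum06,Tum20} the previous flash supplies that frame, which is why seeds are needed. Below, the frame and the width are both supplied by the energy-momentum of the colliding pair.

\subsection{A Covariant, Norm-Preserving Collapse Map}

Let $(t,q)$ be time and position, with null coordinates $u=t-q$ and $v=t+q$. A boost multiplies $u$ by $e^{-\eta}$ and $v$ by $e^{\eta}$. The wave $e^{-i(p_uu+p_vv)}$ has energy $p_u+p_v$ and momentum $p_u-p_v$. Write $z\preceq x$ if $x$ lies in the causal future $J^+(z)$. In each variable, $\hat f(p)=(2\pi)^{-1/2}\int e^{ips}f(s)\,ds$.

The amplitude for a collision to occur at $z$ will be a scalar function $\phi\in L^2(\R^2,du\,dv)$. We measure its position and momentum jointly and then prepare a new amplitude. The measurement is a wavelet transform \cite{GM}; for covariant measurements of events see also \cite{Toller,BH}. What matters here is that it reads $\phi$ only in the past of the flash, and prepares the new amplitude only in the future.

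Fix a real $\chi\in C_c^\infty(0,1)$ of unit $L^2$ norm and a large number $L$. Set
\begin{equation}
\begin{split}
g(s)&=C\,\frac{d^2}{ds^2}\big[e^{-is}\chi(-s/L)\big],\\
h(s)&=L^{-1/2}e^{-i\beta s}\chi(s/L).
\end{split}
\end{equation}
These are supported in $(-L,0)$ and $(0,L)$. Let $X$ and $Y$ be independent random variables with densities $2\pi|\hat g(X)|^2/|X|$ and $|\hat h(Y)|^2$. The constant $C$ normalizes the first density, and we choose $\beta=1/\Ex[X^{-1}]$.

The variable $s=L(X-1)$ has density proportional to $|1+s/L|^3|\hat\chi(s)|^2$, and $\hat\chi$ decreases rapidly. Hence $\Ex(X-1)^2$ and $\Ex(X^{-1}-1)^2$ are $O(L^{-2})$. The variable $Y$ has mean $\beta=1+O(L^{-1})$ and variance $O(L^{-2})$. It follows that
\begin{equation}\label{delta}
\begin{gathered}
\Ex[Y/X]=1,\\
\delta^2\equiv\max\{\Ex(Y/X-1)^2,\ \Ex(X-Y)^2\}=O(L^{-2}).
\end{gathered}
\end{equation}

For $a>0$ put $g_a(s)=a^{1/2}g(as)$ and $g_{-a}=\overline{g_a}$, and define $h_a$ in the same way. Then $|\hat g_a(p)|^2=|a|^{-1}|\hat g(p/a)|^2$ for both signs of $a$, and likewise for $h$.

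A \emph{record} $\omega=(x,a)$ consists of a spacetime point $x$ and a momentum $a=(a_u,a_v)$ with nonzero components. Records form a space $\Omega$ with measure $dx_u\,dx_v\,da_u\,da_v$. Fix a length $\ell>0$, for example the Compton length of one of the particles, and define
\begin{equation}
\begin{split}
g_\omega(z)&=g_{a_u}(z_u-x_u)\,g_{a_v}(z_v-x_v),\\
h_\omega(y)&=h_{a_u}(y_u-x_u-b_u)\,h_{a_v}(y_v-x_v-b_v),\\
b_u&=\ell\,|a_v/a_u|^{1/2},\qquad b_v=\ell\,|a_u/a_v|^{1/2}.
\end{split}
\end{equation}
The elementary collapse is the map
\begin{equation}
(T\phi)(\omega,y)=\langle g_\omega,\phi\rangle\,h_\omega(y).
\end{equation}

\begin{lemma}\label{lemT}
(a) $T$ is an isometry from $L^2(\R^2)$ to $L^2(\Omega\times\R^2)$, and it commutes with translations and boosts.

(b) The kernel of $T$ vanishes unless $z\preceq x\preceq y$ and the proper time from $z$ to $y$ is at least $\ell$.

(c) Let $\Delta$ and $p'$ be the momenta conjugate to $x$ and $y$. For a unit vector $\phi$, the distribution of $(a,p',\Delta)$ in $T\phi$ is given by
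\begin{equation}\label{kick}
a_\nu=\frac{p_\nu}{X_\nu},\quad p'_\nu=\frac{Y_\nu}{X_\nu}\,p_\nu,\quad \Delta=p-p',
\end{equation}
for $\nu=u,v$. Here $p$ has density $|\hat\phi|^2$, the $X_\nu$ and $Y_\nu$ are copies of $X$ and $Y$, and all five are independent.
\end{lemma}

\begin{proof}
The Fourier transform of $T\phi$ in $x$ and $y$ is
\[
2\pi\,\hat\phi(p)\prod_\nu e^{ip'_\nu b_\nu}\,\overline{\hat g_{a_\nu}(p_\nu)}\,\hat h_{a_\nu}(p'_\nu),\qquad p=\Delta+p'.
\]
Take the squared modulus and substitute $X_\nu=p_\nu/a_\nu$ and $Y_\nu=p'_\nu/a_\nu$. Since $da_\nu\,dp'_\nu=a_\nu^2\,dX_\nu\,dY_\nu/|X_\nu|$, the resulting measure is
\[
|\hat\phi(p)|^2d^2p\prod_\nu \frac{2\pi|\hat g(X_\nu)|^2}{|X_\nu|}\,dX_\nu\,|\hat h(Y_\nu)|^2\,dY_\nu .
\]
This proves (c) and the isometry.

A translation shifts $z$, $x$ and $y$ together. A boost multiplies $z_u,x_u,y_u,b_u$ by $e^{-\eta}$ and $a_u$ by $e^{\eta}$, and does the reverse to the $v$ components. Neither changes $g_\omega(z)$, $h_\omega(y)$ or the measures. Part (b) follows from the supports of $g$ and $h$ and from $b_ub_v=\ell^2$.
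\end{proof}

By (\ref{delta}) and (\ref{kick}), an elementary collapse conserves the mean energy and momentum of every state for which these means exist. The root-mean-square relative change of each null component is at most $\delta$.

\section{Collision-Induced Wave Function Collapse}

When two particles collide, there will be an amplitude for them to be captured at the collision point. The map $T$ then produces a flash and moves the pair to a later point, where it can be released. We first describe capture and release by a unitary evolution, and then add $T$.

\subsection{Propagation, Capture and Release}

A \emph{surface} $\Sigma$ is a graph $t=f(q)$ with Lipschitz constant less than $1$. We write $\Sigma\le\Sigma'$ if $\Sigma'$ lies between $\Sigma$ and some future timelike translate of $\Sigma$, and we call the region between them a \emph{slab}. These notions do not depend on the frame. Any bounded piece of a surface in the future of $\Sigma$ is part of some $\Sigma'\ge\Sigma$.

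Particle $j$ has a mass $m_j\ge0$ and a finite-dimensional internal space $I_j$. Its spinor components $\psi_s$ move to the right for $s=+1$ and to the left for $s=-1$. Between collisions it obeys
\begin{equation}
i(\partial_t+\sigma_3\partial_q)\psi=M_j\psi,\qquad M_j=m_j\sigma_1+A_j(t,q).
\end{equation}
The external field $A_j$ is any bounded Borel function whose values are Hermitian matrices on $\mathbb C^2\otimes I_j$. Under a boost, $\psi_s$ acquires the factor $e^{s\eta/2}$ and $(M_j)_{s's}$ the factor $e^{-(s+s')\eta/2}$.

Label a null ray by its direction $s$ and by the coordinate $w$ that is constant along it, so that $w=u$ for $s=+1$ and $w=v$ for $s=-1$. Each ray meets each surface once. On every surface the Dirac norm squared is $\sum_s\int|\psi_s|^2\,dw$, so we may regard wave functions as functions of rays.

A \emph{status} is a set of disjoint pairs of particles. These pairs are called \emph{held}, and the other particles are \emph{free}. Let $\cK$ be the space of square-integrable functions of $N$ rays and a status, with values in $I_1\otimes\dots\otimes I_N$, that vanish when the two members of a held pair have the same direction. The rays of a held pair cross at one point, and we say that the pair is held \emph{at} that point. Its two ray coordinates are the coordinates of this point, so they carry a copy of the space $L^2(\R^2)$ on which $T$ acts. Let $\Pi_j$ project onto the statuses in which $j$ is free.

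Choose unitaries $S_{jk}$ on $I_j\otimes I_k$ and numbers $\epsilon_{jk}=\epsilon_{kj}\in[0,1]$. When a right-moving $j$ crosses a left-moving $k$, we apply the unitary matrix
\begin{equation}\label{vertex}
V_{jk}=\begin{pmatrix}\sqrt{1-\epsilon_{jk}}\,S_{jk}&\sqrt{\epsilon_{jk}}\,S_{jk}\\[2pt] \sqrt{\epsilon_{jk}}&-\sqrt{1-\epsilon_{jk}}\end{pmatrix}.
\end{equation}
The first row and column refer to a status in which both particles are free. The second refer to the same status with $\{j,k\}$ added. If either particle is held with another partner, $V_{jk}$ is the identity. For $\epsilon_{jk}=0$ this is a contact interaction of the kind studied in \cite{Lienert,LN}. The off-diagonal entries act as an interior-boundary condition \cite{TT}.

First suppose that all $M_j$ vanish. For each configuration of rays, multiply the matrices $V_{jk}$ of the crossings in the slab, in any order compatible with the causal order. Crossings that share a particle are causally ordered, apart from a null set of configurations. The matrices of disjoint pairs commute. The product is therefore unambiguous, and it defines a unitary $U^0(\Sigma',\Sigma)$ on $\cK$.

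To include $M_j$, interpolate linearly between $\Sigma$ and $\Sigma'$ by surfaces $t=f_\lambda(q)$, $0\le\lambda\le1$. Define an operator $\mathsf M_\lambda$ as a sum over particles, whose $j$th term is
\begin{equation}\label{Mlambda}
\Phi(s',w')\ \longmapsto\ \frac{dt_j}{d\lambda}\sum_s (M_j)_{s's}(z)\,\Pi_j\,\Phi(s,w).
\end{equation}
Only the variables of $j$ are shown. The point $z$, with time coordinate $t_j$, is where the ray $(s',w')$ meets the surface $\lambda$, and $(s,w)$ is the ray of direction $s$ through $z$.

Almost everywhere we have
\[
\frac{dt_j}{d\lambda}=\frac{\partial_\lambda f_\lambda}{1-s'\partial_qf_\lambda},\qquad |dw'|=(1-s'\partial_qf_\lambda)\,dq .
\]
The quadratic form of (\ref{Mlambda}) is thus $\int dq\,\partial_\lambda f_\lambda\,\Phi^\dagger M_j\Pi_j\Phi$. It follows that $\mathsf M_\lambda$ is self-adjoint and uniformly bounded. The Dyson series for the perturbation of $U^0$ by $\mathsf M_\lambda$ converges in norm to a unitary, which we call $U(\Sigma',\Sigma)$.

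This series is a sum over zigzag paths, as in Feynman's checkerboard model \cite{FH}. A \emph{history} gives each particle a continuous path of null segments from $\Sigma$ to $\Sigma'$. It has finitely many marked points, and directions can change only at these points. To a marked point $z$ of particle $j$, with incoming direction $s$ and outgoing direction $s'$, attach $-i(M_j)_{s's}(z)\Pi_j$. To each crossing attach $V_{jk}$. The weight $\mathsf w$ of the history is the causally ordered product of these matrices. It is unambiguous for the same reason as before.

\begin{lemma}\label{lemU}
For almost every final configuration $\gamma'$ of rays,
\begin{equation}\label{path}
(U\Phi)(\gamma')=\sum\int\prod_i dt_i\ \mathsf w\,\Phi(\gamma).
\end{equation}
The sum and integral run over histories ending at $\gamma'$, the $t_i$ are the times of the marked points, and $\gamma$ is the initial configuration. The operators $U$ depend only on the fields in the slab, are Poincar\'e covariant, and satisfy $U(\Sigma'',\Sigma')U(\Sigma',\Sigma)=U(\Sigma'',\Sigma)$.
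\end{lemma}

\begin{proof}
Read the $n$th Dyson term backward from $\gamma'$. Each factor $U^0$ follows the rays and supplies the crossing matrices. Each factor (\ref{Mlambda}) supplies a marked point and converts $d\lambda_i$ into $dt_i$, measured along the segment leaving that point. The ordering $\lambda_1<\dots<\lambda_n$ counts almost every history exactly once. Replacing all matrices by their norms gives a series whose $n$th term has $L^2$ norm at most $\mathrm{const}^n\|\Phi\|/n!$. The sum therefore converges absolutely almost everywhere, and (\ref{path}) follows.

This formula does not mention the interpolation, and it involves only fields in the slab. Cutting each history at $\Sigma'$ gives the composition law.

Translation covariance is immediate. Under a boost, $dt_i$ acquires the factor $e^{s'\eta}$, so $dt_i\,(M_j)_{s's}$ acquires $e^{(s'-s)\eta/2}$. Along each path these factors multiply to $e^{(s_{\rm final}-s_{\rm initial})\eta/2}$. This is the factor required by the transformation of the spinors at the two ends.
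\end{proof}

One consequence will be used repeatedly. A pair $c$ held at a point outside the slab is a \emph{spectator}: its rays cannot turn, they do not cross in the slab, and no other crossing affects them. Thus $U$ commutes with the projection onto states with $c$ held before $\Sigma$, and with the projection onto states with $c$ held after $\Sigma'$. On these states it equals $U_c$, the evolution of the other $N-2$ particles.

\subsection{The Collapse Step}

Give each pair $c$ a finite ordered list of records. Let $\cH$ be the space of square-integrable $\cK$-valued functions of these lists, summed over their lengths. The operator $U$ acts on $\cH$ without affecting the lists.

On states in which $c$ is held, let $T_c$ apply $T$ to the point of $c$ and append the new record to the list of $c$. On the remaining states set $T_c=0$. Then $T_c^\dagger T_c$ is the projection onto states with $c$ held. Let $Q_c^\Sigma$ and $F_c^\Sigma$ project onto states with $c$ held before and after $\Sigma$, respectively. Operators with different pair labels commute.

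Call a slab \emph{thin} if it contains no two points with timelike separation $\ell$ or more. This is a Lorentz invariant condition. It holds if both surfaces have Lipschitz constant at most $\vartheta<1$ and their time separation is everywhere less than $(1-\vartheta)\ell$. Across a thin slab the evolution is defined by
\begin{equation}\label{step}
\begin{split}
W(\Sigma',\Sigma)&=\Big(\prod_c C_c^{\Sigma'}\Big)\,U(\Sigma',\Sigma),\\
C_c^{\Sigma'}&=1-Q_c^{\Sigma'}+T_cQ_c^{\Sigma'} .
\end{split}
\end{equation}
In words, every pair left held behind the advancing surface undergoes an elementary collapse.

A record $(x,a)$ in the list of $c$ represents a flash of that pair at $x$ once the surface has passed $x$. Until then it is a variable of the wave function, and captures at different points contribute to it coherently. For this reason (\ref{step}) does not preserve the norm of every vector. We define the \emph{admissible} space $\cH_\Sigma$ by
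\begin{equation}\label{adm}
Q_c^\Sigma\Psi=0,\qquad F_c^\Sigma T_c^\dagger\Psi=0\qquad\text{for all }c .
\end{equation}
The second condition says that $\Psi$ is orthogonal to everything that later captures could produce. Subspaces of this kind are familiar from Lax--Phillips scattering theory \cite{LP}. An \emph{ordinary} wave function, meaning one with no held pairs and no records, is always admissible.

\section{Lorentz Invariance}

To establish Lorentz invariance, we must show that (\ref{step}) conserves probability and that all ways of slicing spacetime give the same result. We begin with thin slabs.

\begin{lemma}\label{lemW}
For a thin slab, $W(\Sigma',\Sigma)$ maps $\cH_\Sigma$ isometrically into $\cH_{\Sigma'}$. If $\Sigma\le\Sigma'\le\Sigma''$ and the whole slab is thin, then $W(\Sigma'',\Sigma')W(\Sigma',\Sigma)=W(\Sigma'',\Sigma)$ on $\cH_\Sigma$.
\end{lemma}

\begin{proof}
Fix $c$, and write $F_0=F_c^\Sigma$, $F=F_c^{\Sigma'}$ and $Q=Q_c^{\Sigma'}$. Thinness and Lemma \ref{lemT}(b) give
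\begin{equation}\label{thin}
FT_cF_0=T_cF_0 .
\end{equation}
Let $\cL_c$ be the subspace defined by
\begin{equation}\label{Lc}
Q_c^\Sigma\Phi=0,\qquad F_0T_c^\dagger F\Phi=0 .
\end{equation}
If $\Psi\in\cH_\Sigma$, then $U\Psi\in\cL_c$. The first condition holds by the spectator property. For the second, that property and the adjoint of (\ref{thin}) give
\[
F_0T_c^\dagger FU\Psi=U_cF_0T_c^\dagger F\Psi=U_cF_0T_c^\dagger\Psi=0 .
\]

Now let $\Phi\in\cL_c$. Then $Q\Phi=F_0Q\Phi$. Since $T_c^\dagger(1-Q)=T_c^\dagger F$, we have
\begin{equation}\label{cross}
\langle T_cQ\Phi,(1-Q)\Phi\rangle=\langle Q\Phi,F_0T_c^\dagger F\Phi\rangle=0 .
\end{equation}
Hence $C_c^{\Sigma'}$ is isometric on $\cL_c$. By (\ref{thin}) and $F=FF_0$, its image satisfies the conditions (\ref{adm}) for $c$ on $\Sigma'$:
\[
\begin{split}
QC_c^{\Sigma'}\Phi&=QT_cF_0Q\Phi=0,\\
FT_c^\dagger C_c^{\Sigma'}\Phi&=FF_0T_c^\dagger F\Phi+FQ\Phi=0 .
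\end{split}
\]
The operator $C_c^{\Sigma'}$ commutes with the operators in (\ref{adm}) and (\ref{Lc}) for every other pair, so it preserves their conditions. Applying the factors of (\ref{step}) one at a time proves the first claim.

For the second claim, consider a pair left held at a point of the first slab. Before $T_c$ acts, its point is earlier than $\Sigma'$. Afterward its point is later than $\Sigma''$. In both cases it is a spectator in the second slab. Its collapse can therefore be postponed until after $U(\Sigma'',\Sigma')$, and the collapse step at $\Sigma''$ does not act on it again. The net effect is to apply $U(\Sigma'',\Sigma)$ and then to collapse, once, each pair held in the whole slab. This is $W(\Sigma'',\Sigma)$.
\end{proof}

Call a vector \emph{regular} on $\Sigma$ if, wherever it is nonzero, each record $(x,a)$ with $x$ after $\Sigma$ is the last in its list and its pair is held at a point of $J^+(x)$. The step (\ref{step}) preserves regularity. Indeed, an old record later than $\Sigma'$ belongs to a spectator, and a new record has the property by Lemma \ref{lemT}(b).

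An \emph{initial state} on $\Sigma_0$ is a regular admissible unit vector with no records before $\Sigma_0$. Every normalized ordinary wave function is an initial state. If $B$ is an event determined by the flashes before a surface, let $E(B)$ be the projection that multiplies a vector by the indicator of $B$, evaluated on the records before that surface.

\begin{theorem}\label{main}
For any number of particles, and any masses, couplings and external fields as above, the following hold.

(a) \emph{Independence of foliation.} For $\Sigma\le\Sigma'$, the product of the steps (\ref{step}) over a division into thin slabs is an isometry $W(\Sigma',\Sigma):\cH_\Sigma\to\cH_{\Sigma'}$. It does not depend on the division.

(b) \emph{Existence.} Each initial state $\psi$ on $\Sigma_0$ determines a unique probability distribution of flashes such that
\begin{equation}\label{law}
\Prob_\psi(B)=\|E(B)\,W(\Sigma,\Sigma_0)\psi\|^2
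\end{equation}
for every $\Sigma\ge\Sigma_0$ and every event $B$ determined before $\Sigma$. Only finitely many flashes precede each such $\Sigma$.

(c) \emph{Covariance.} If a proper orthochronous Poincar\'e transformation is applied to $\Sigma_0$, $\psi$ and the fields, then the distribution of flashes undergoes the same transformation.

(d) \emph{Markov property.} Given the flashes before $\Sigma$, insert them for the corresponding records in $W(\Sigma,\Sigma_0)\psi$, delete them from the lists, and normalize. Almost surely the resulting vector $\psi_\Sigma$ is an initial state on $\Sigma$, and the conditional distribution of the later flashes is $\Prob_{\psi_\Sigma}$.

(e) \emph{No signaling.} The distribution of the flashes before $\Sigma$ does not depend on the fields after $\Sigma$. The distribution of the flashes in a compact set $D$ is unchanged if the fields are altered on a closed set disjoint from the causal past $J^-(D)$.
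\end{theorem}

\begin{proof}
(a) Linear interpolation provides a division into thin slabs, and Lemma \ref{lemW} gives the isometry. Let $(\Gamma_i)$ and $(\Gamma'_j)$ be the surfaces of two divisions, and let $\vartheta<1$ bound all their Lipschitz constants. By Lemma \ref{lemW}, refining a division does not change its product. We may therefore assume that consecutive surfaces are less than $(1-\vartheta)\ell$ apart in time.

Let $\Gamma_{ij}$ be the pointwise minimum of $\Gamma_i$ and $\Gamma'_j$. These surfaces form a rectangular grid. Two of its edges are constantly equal to $\Sigma$, and the other two are the given divisions. The slab from $\Gamma_{ij}$ to $\Gamma_{i+1,j+1}$ is thin, so by Lemma \ref{lemW} the two routes around each cell agree. The two products are therefore equal.

(b) Let $B$ be determined before $\Sigma$, and let $\Sigma_1\ge\Sigma$. A capture after $\Sigma_1$ produces a record after $\Sigma$, so $E(B)$ commutes with $T_cF_c^{\Sigma_1}$. It also commutes with $U$ and with the projections $Q$ and $F$. It therefore preserves admissibility on $\Sigma_1$ and commutes with every step after $\Sigma$. For $\Psi\in\cH_\Sigma$ this gives
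\[
\|E(B)W(\Sigma',\Sigma)\Psi\|=\|W(\Sigma',\Sigma)E(B)\Psi\|=\|E(B)\Psi\| .
\]
The probability measures (\ref{law}) are thus consistent. Apply Kolmogorov's extension theorem along the integer time translates of $\Sigma_0$, one of which lies after any given $\Sigma$. Each thin step adds at most one record per pair, which proves finiteness.

(c) By Lemmas \ref{lemT} and \ref{lemU} each step (\ref{step}) is covariant, and thin slabs are mapped to thin slabs. By (a), $W$ is covariant for every slab. Hence so is (\ref{law}).

(d) By regularity, the records before $\Sigma$ form an initial segment of each list. We can therefore regard $W(\Sigma,\Sigma_0)\psi$ as a function of those segments, with values among the vectors that have no records before $\Sigma$. The operators $Q_c^\Sigma$ and $T_cF_c^\Sigma$, and all later steps, act on the values of this function without reading or changing its argument. Almost every value is consequently admissible and regular, and it evolves by $W$. Substituting in (\ref{law}) gives the claim.

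(e) The first statement follows from (\ref{law}) and Lemma \ref{lemU}, since $T$ does not involve the fields. For the second, let $f_0$ describe $\Sigma_0$ and put
\[
d_n(q)=\max_{(t',q')\in D}\big[t'+n^{-1}-(1-n^{-1})|q-q'|\big].
\]
For large $n$ the regions $\{f_0\le t\le d_n\}$ are compact and decreasing, and their intersection lies in $J^-(D)$. One of them therefore misses the closed set on which the fields were altered. Apply the first statement to the surface $t=\max(f_0,d_n)$, which lies after $D$.
\end{proof}

Part (d) exhibits the theory as a nonlinear stochastic evolution. Along any foliation the normalized state $\psi_\Sigma$ evolves deterministically between flashes, and it jumps when a leaf passes a flash, as in the prescription of Aharonov and Albert \cite{AA}. Two foliations that share a leaf assign the same state to it in each individual run. One may choose a frame for calculation, but by (a) and (c) no statistic of the flashes depends on the choice.

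\section{The Born Rule and Conservation Laws}

\subsection{Selection of a Branch}

Let $\mathcal A$ be a nonempty set of particles, thought of as a pointer. A \emph{pointer pair} is a pair with at least one member in $\mathcal A$, and a \emph{pointer flash} is a flash of such a pair.

\begin{theorem}\label{born}
Let $\psi=\sum_i\alpha_i\psi_i$ be a normalized finite sum of ordinary unit vectors. Suppose that in $\psi_i$ all particles of $\mathcal A$ lie in a closed set $B_i\subset\Sigma_0$, and that the sets $J^+(B_i)$ are disjoint up to and including $\Sigma$. Let $\cF_i$ be the event that a pointer flash occurs in $J^+(B_i)$ before $\Sigma$. Then almost surely at most one $\cF_i$ occurs, and
\begin{equation}
\Prob_\psi(\cF_i)=|\alpha_i|^2\,\Prob_{\psi_i}(\cF_i).
\end{equation}
When $\cF_i$ occurs, $\psi_\Sigma$ is, up to a phase, exactly the state that the same flashes would produce from $\psi_i$ alone.
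\end{theorem}

\begin{proof}
Start from $\psi_i$ and follow a particle of $\mathcal A$. While it is free, it moves along a causal path. It is captured at a point of that path, and it can be released only at the point where it is held. An elementary collapse takes $z$ to a flash $x$ and a new point $y$ with $z\preceq x\preceq y$. By induction over thin slabs, all its records lie in $J^+(B_i)$.

Thus $E(\cF_i)W\psi_{i'}=0$ for $i'\ne i$, and so $E(\cF_i)W\psi=\alpha_iE(\cF_i)W\psi_i$. All the claims follow from this identity.
\end{proof}

The rejected branches are removed exactly, so the tails problem noted in \cite{Gillis2} does not arise for them. It remains to show that many collisions make a pointer flash almost certain.

Let all pointer pairs have the same $\epsilon\in(0,1)$, and put $\rho=\sqrt{1-\epsilon}$. For $|\zeta|\le1$, let $K(\zeta)$ be $W(\Sigma,\Sigma_0)$ computed with the crossing matrix of each free pointer pair replaced by $\zeta S_{jk}$, with no capture. Thus $K(e^{i\theta})$ describes a pointer that does not collapse and whose contact phases are shifted by $\theta$.

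Let $\psi$ be an ordinary unit vector in which the particles of $\mathcal A$ have a definite left-to-right order. Let $\Theta_n$ project onto the configurations on $\Sigma$ in which at least $n$ pairs within $\mathcal A$ have reversed their order. Then
\[
\pi_n(\theta)=\|(1-\Theta_n)K(e^{i\theta})\psi\|^2
\]
is the probability of fewer than $n$ reversals for the noncollapsing pointer.

\begin{theorem}\label{amp}
The probability that no pointer flash ever occurs is at most
\begin{equation}\label{ampbound}
(1-\epsilon)^n+\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\frac{1-\rho^2}{|e^{i\theta}-\rho|^2}\,\pi_n(\theta).
\end{equation}
\end{theorem}

\begin{proof}
The Dyson series converge uniformly for $|\zeta|\le1$, so $K(\zeta)\psi$ is continuous on the closed disk and analytic inside. On the unit circle it has norm one, by Theorem \ref{main}(a) with $\epsilon_{jk}=0$ and $S_{jk}$ replaced by $\zeta S_{jk}$ for pointer pairs.

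Two particles that have reversed their order have crossed, and each such crossing supplies a factor $\zeta$. Hence $\Theta_nK(\zeta)\psi$ vanishes to order at least $n$ at $\zeta=0$. The Schwarz lemma gives $\|\Theta_nK(\rho)\psi\|\le\rho^n$. The Poisson formula and convexity bound $\|(1-\Theta_n)K(\rho)\psi\|^2$ by the integral in (\ref{ampbound}). So (\ref{ampbound}) is an upper bound for $\|K(\rho)\psi\|^2$.

Every capture produces a record. By (\ref{vertex}), $K(\rho)\psi$ is therefore the component of $W(\Sigma,\Sigma_0)\psi$ in which no pointer pair has a record. Number the pointer pairs and write the remainder as $\sum_c\Psi^c$, where $c$ is the first of them with a nonempty list. Each of these components is admissible.

Let $\Sigma_\tau$ be $\Sigma$ translated by a time $\tau$. Let $R^c_\tau$ project onto states whose first record of $c$ lies after $\Sigma_\tau$. Existing records never change, so only the part $R^c_\tau\Psi^c$ of $\Psi^c$ can contribute to the absence of pointer flashes before $\Sigma_\tau$. On that part $c$ is a spectator up to $\Sigma_\tau$, by regularity. The other particles evolve isometrically, since their conditions (\ref{adm}) still hold. The probability of no pointer flash before $\Sigma_\tau$ is thus at most
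\[
\Big(\|K(\rho)\psi\|+\sum_c\|R^c_\tau\Psi^c\|\Big)^2 .
\]
The sum tends to zero as $\tau\to\infty$.
\end{proof}

For example, let $\mathcal A$ contain all the particles and let the external fields vanish. Take a compactly supported state with $n_+$ right-moving particles to the left of $n_-$ left-moving ones, and choose $\Sigma$ after all their rays have crossed. Give them a large momentum by multiplying the state by $e^{-ip\sum_jw_j}$.

The history with no turns has $n=n_+n_-$ reversals. In every other term of (\ref{path}), the initial value of $\sum_jw_j$ is a nonconstant linear function of the $t_i$, since it changes when a particle's earliest turn is moved. These terms vanish as $p\to\infty$, by the Riemann--Lebesgue lemma and dominated convergence. For fixed masses, (\ref{ampbound}) therefore tends to $(1-\epsilon)^{n_+n_-}$. When $\epsilon n_+n_-\gg1$, a superposition of sufficiently distant copies of this system collapses with probability close to one, and with the Born weights.

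In the opposite limit, keep $N$ and $\Sigma$ fixed, take $\mathcal A$ to be all the particles, and let $\epsilon\to0$. Then $K(\rho)\psi\to K(1)\psi$. The probability of a flash before $\Sigma$ tends to zero, and the standard interacting evolution is recovered.

\subsection{Energy and Momentum}

Lemma \ref{lemT}(c) gave the balance for one elementary collapse. For the full dynamics, suppose that the external fields vanish, and take $\Sigma_0$ and $\Sigma$ to be lines of constant time in any one frame. Then $W$ commutes with spatial translations, which move the particles and the records together. On ordinary states their generators therefore satisfy
\begin{equation}\label{balance}
\Big(P+\sum_{\rm records}(\Delta_u-\Delta_v)\Big)W=WP,
\end{equation}
where $P$ is the total momentum on $\cK$. The particles lose only what the records carry. The same argument with time translations gives the energy balance for scattering amplitudes, whenever the limits defining them exist.

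The amount carried by a record is controlled by the ratios $\kappa_\nu=\Delta_\nu/a_\nu$. Their distribution turns out to be the same in every many-body state.

\begin{theorem}\label{cons}
For every ordinary unit vector $\psi$, every $\Sigma\ge\Sigma_0$, every pair $c$ and every $i\ge1$, consider the $i$th record of $c$ in $W(\Sigma,\Sigma_0)\psi$. Conditional on its existence, $(\kappa_u,\kappa_v)$ is distributed as $(X_u-Y_u,X_v-Y_v)$. In particular, $\Ex\,\kappa_\nu^2\le\delta^2$.
\end{theorem}

\begin{proof}
Take a bounded real function of $\kappa$ whose mean in the claimed distribution is zero. Let $G$ be this function applied to the $i$th record of $c$, with $G=0$ on shorter lists. It suffices to show that $G$ has zero expectation.

The operator $G$ commutes with $U$, with the projections $Q$ and $F$, and with the operators of all other pairs. Moreover,
\begin{equation}\label{TGT}
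T_c^\dagger GT_c=G\,T_c^\dagger T_c .
\end{equation}
On lists of length $i-1$ both sides vanish, the left side by Lemma \ref{lemT}(c). On all other lists $G$ commutes with $T_c$.

We prove by induction over thin slabs that the evolving state $\Psi$ has $G\Psi$ admissible and $\langle\Psi,G\Psi\rangle=0$. Initially $G\psi=0$. In one step, first apply $U$ and the factors of (\ref{step}) for the other pairs, and call the result $\Phi$. By the proof of Lemma \ref{lemW}, both $\Phi$ and $G\Phi$ lie in $\cL_c$, and $\langle\Phi,G\Phi\rangle=0$.

Now put $\Psi'=(1-Q)\Phi+T_cQ\Phi$. The cross terms in $\langle\Psi',G\Psi'\rangle$ vanish as in (\ref{cross}), because $G\Phi\in\cL_c$. By (\ref{TGT}) the remaining terms add up to $\langle\Phi,G\Phi\rangle=0$. Finally,
\[
FT_c^\dagger G\Psi'=FT_c^\dagger FG\Phi+FGQ\Phi=0 .
\]
The other conditions (\ref{adm}) for $G\Psi'$ follow by commutation.
\end{proof}

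Two approaching massless particles give a solvable illustration. They pass without a flash with probability $1-\epsilon$. The outgoing amplitude with $n\ge1$ flashes is $\epsilon(-\rho)^{n-1}S_{jk}T^n\psi$, which has probability $\epsilon^2(1-\epsilon)^{n-1}$. Each null component of the total momentum is multiplied by $n$ independent copies of $Y/X$. For $\delta^2<\epsilon$, summing the geometric series shows that the overall factor has mean one and variance at most $\epsilon\delta^2/(\epsilon-\delta^2)$.

Although $\delta$ can be made as small as desired, the strict conservation sought in \cite{Gillis1} is unavailable to any theory of this kind. The reason is an argument of Wigner--Araki--Yanase type \cite{AY}. Suppose that a theory has a scattering description in which the first collapse occurs in a set of times $B$ with effect $\mathsf E(B)=\sum_rK_r^\dagger K_r$. Time translation covariance requires $\mathsf E(B+\tau)=e^{iH\tau}\mathsf E(B)e^{-iH\tau}$.

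Strict conservation means that each Kraus operator $K_r$ takes states with energy in any given Borel set to states with energy in that set. Then $\mathsf E(B)$ has no matrix elements between a set of energies and its complement, so it commutes with $H$. All unit time intervals now have the same effect. Since the effects of disjoint intervals sum to at most one, they all vanish. A first collapse can therefore occur only if energy is allowed to fluctuate.

\section{Relativity, Local Commutativity, and Spacetime Ontology}

In \cite{Gillis2} a foliation is introduced to put spacelike-separated interactions in sequence, and it is offered as the explanation of local commutativity. Theorem \ref{main} shows that interaction-induced collapse does not require a foliation. Two facts take its place. The matrices of spacelike-separated collisions commute, because those collisions involve different particles. Each collapse also reads only its causal past and writes only to its causal future. Independence of the slicing and the absence of signaling are consequences of these facts. The collapse itself is still nonlocal: by Theorem \ref{born}, one flash removes a branch that may be arbitrarily far away.

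The additional structure lies in the state space, in the form of held pairs and of records not yet reached. These are produced by the dynamics from an ordinary wave function, and they transform covariantly. Spacetime carries only its metric and its time orientation.

The result has definite limits. It concerns a fixed number of distinguishable particles in one space dimension. Dirac particles admit no contact interactions in higher dimensions \cite{LPT}, so a version in $3+1$ dimensions would need a different capture mechanism. As in \cite{Tum06,Tum20}, negative-energy Dirac states are retained. There is thus no conflict with Myrvold's theorem \cite{Myrvold}, which concerns quantum fields with positive energy and a stable vacuum. The external fields represent interventions and do not act on held pairs, so no claim of gauge invariance is made.

No new dimensional constant is needed, but the numbers $\epsilon_{jk}$ and $L$ and the profile $\chi$ are free, and I have not attempted to fit them to experiment. For small $\epsilon$ a captured pair flashes many times before it is released, so good conservation calls for $\delta^2\ll\epsilon$. Extending the construction to identical particles and to three space dimensions remains open.

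\end{document}
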